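\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{qn}{Question}
\newtheorem{conj}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\s}{\mathfrak s}
\newcommand{\Vl}{\underline V_0}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\lf}{\mathsf l}
\newcommand{\rt}{\mathsf r}

\begin{document}

\title{Linear independence of iterated cables of torsion knots}
\author{Claude}
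\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Park proved that the iterated $(\text{odd},1)$-cables of a torsion knot have infinite order in the knot concordance group whenever their mod $2$ invariant of the knot is nonzero. We prove that all of these cables are linearly independent. The same holds for every torsion knot whose involutive knot Floer complex is not locally trivial, and in particular for every torsion knot of Arf invariant one. When the knot is also rationally slice, the last cabling parameter may be even.
\end{abstract}
\maketitle

\section{Introduction}

For a knot $K\subset S^3$ and coprime integers $p\ge2$ and $q$, we write $K_{p,q}$ for the cable of $K$ that winds $p$ times longitudinally and $q$ times meridionally. Applying several such operations from left to right gives the iterated cable $K_{p_1,q_1;\ldots;p_n,q_n}$. Cabling with $q=\pm1$ preserves sliceness, and Miyazaki \cite[Question 3]{Miy} asked whether it can ever create it. Kang and Park proposed a stronger statement about the smooth concordance group $\CC$.

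\begin{conj}[\cite{KP}]\label{conj}
If $K_{p,q}$ has finite order in $\CC$, then $K$ is slice and $q=\pm1$.
\end{conj}

Only the case $q=\pm1$ is at issue \cite[Section 1]{KP}. Torsion knots are especially difficult companions, since every real-valued concordance homomorphism vanishes on them. For the figure-eight knot $E$, Hom, Kang, Park and Stoffregen \cite{HKPS} showed that the cables $E_{2n+1,1}$ are linearly independent. Dai, Kang, Mallick, Park and Stoffregen \cite{DKMPS} showed that $E_{2,1}$ has infinite order, and Kang, Park and Taniguchi \cite{KPT} extended this to every $E_{2n,1}$.

For general torsion knots, Kang and Park \cite{KP} constructed a $\Z/2\Z$-valued homomorphism $\mathfrak A$ from involutive knot Floer homology. Their main theorem says that if $\mathfrak A(K)=1$, then each iterated $(\text{odd},1)$-cable of $K$ has infinite order. They also proved that some infinite subset of $\{K_{2n+1,1}\}_{n>0}$ is linearly independent. Later, Hendricks and Mallick \cite{HMal} showed that $(\text{odd},1)$-cabling preserves the involutive invariant $\Vl$ of \cite{HM}, so these iterated cables are not slice when $\Vl(K)\neq0$.

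We replace infinite order by linear independence of the whole family. We also weaken the hypothesis and allow both signs.

\begin{thm}\label{thm:odd}
Let $K$ be torsion in $\CC$ with $\Vl(K)\ne0$. Then the knots
\[
K_{p_1,q_1;\ldots;p_n,q_n},\qquad n\ge1,\quad p_1,\dots,p_n\ge3\text{ odd},\quad q_1=1,\quad q_2,\dots,q_n\in\{\pm1\},
\]
are linearly independent in $\CC$.
\end{thm}

The normalization $q_1=1$ is necessary: if $K$ is negative amphichiral, then changing all the signs gives the inverse in $\CC$. The hypothesis covers every torsion knot that involutive knot Floer homology distinguishes from a slice knot.

\begin{prop}\label{prop:hyp}
Let $K$ be torsion in $\CC$. Then $\Vl(K)\neq0$ if and only if the $\iota_K$-local equivalence class of $K$ is nontrivial. This is the case if $\mathfrak A(K)=1$, and also if $\Arf(K)=1$.
\end{prop}

Next we allow the last parameter to be even. Kang and Park showed that the $(2,1)$-cable of each of their iterated cables has infinite order \cite[Theorem 1.4]{KP}. We assume that the non-involutive invariant $V_0(K)$ vanishes. This holds for rationally slice knots. Hence, by work of Di Prisa, Lee and \c Savk \cite{DLS}, it holds for all negative amphichiral knots, which account for all known torsion in $\CC$.

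\begin{thm}\label{thm:even}
Let $K$ be torsion in $\CC$ with $\Vl(K)\ne0$ and $V_0(K)=0$. Then the family in Theorem~\ref{thm:odd} remains linearly independent when $p_n$ is allowed to be any integer greater than one.
\end{thm}

In particular, Conjecture~\ref{conj} holds for these knots.

\subsection*{Organization and proof outline}
As in the order arguments of \cite{Hom,DHST,KP}, we show that one knot in a supposed relation dominates all the others. The order we use is geometric. Section~\ref{sec:back} reviews cobordism maps and immersed curves. In Section~\ref{sec:tests} we introduce \emph{tests}, which are manifolds with torus boundary whose curves are lines in the punctured plane. Tests are ordered by how far their lines lean to the left.

In Section~\ref{sec:odd} we take the leading term of the obstruction to $\Vl(K)=0$ and ask which tests annihilate it. The answer is recorded by an arc in the plane. Odd cabling moves this arc by the homeomorphism of Hanselman and Watson \cite{HW}, and different iterated cables give different arcs. The involution on a cable never has to be computed. Section~\ref{sec:even} treats even cables by applying the same tests in cyclic branched covers. Proposition~\ref{prop:hyp} is proved in Section~\ref{sec:arf}.

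\subsection*{Questions}
We do not obtain independence when an even parameter occurs before the last step. For example, our method does not separate $E_{2,1;2,1}$ from $E_{4,1}$.

\begin{qn}
Are all the knots $E_{p_1,1;\ldots;p_n,1}$ with $p_i\ge2$ linearly independent in $\CC$?
\end{qn}

A positive answer to the next question would remove the extra hypothesis from Theorem~\ref{thm:even}.

\begin{qn}
Does $V_0$ vanish on every torsion knot?
\end{qn}

\subsection*{Notation and conventions}
We write $O$ for the unknot and $-K$ for the concordance inverse of $K$. Let $\F=\Z/2\Z$. The complexes $CF^-$ are taken over $\F[W]$, where $W$ has degree $-2$ and $1\in HF^-(S^3)$ has degree zero. A hat denotes reduction modulo $W$. A class is \emph{invariant} if it is fixed by the conjugation involution $\iota$, and we put $\omega=1+\iota$.

\section{Cobordism maps and immersed curves}\label{sec:back}

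\subsection{Pants maps}
A \emph{bordered manifold} is a compact connected oriented $3$-manifold whose boundary is a torus with a chosen basis $(\mu,\lambda)$. We identify a knot $J$ in an integer homology sphere $Y_J$ with its exterior, bordered by the meridian and the Seifert longitude. Thus $O$ is the solid torus in which $\lambda$ bounds a disk, and $M_J=-O\cup J$ is the zero surgery. Let $\s_0$ be its torsion $\mathrm{Spin}^c$ structure, and set
\[
C(J)=CF^-(M_J,\s_0),\qquad H(J)=HF^-(M_J,\s_0),\qquad \widehat H(J)=\widehat{HF}(M_J,\s_0).
\]
A \emph{generator} of $H(J)$ is a class of degree $\frac12$ that is not $W$-torsion.

A $\mathrm{Spin}^c$ cobordism with several incoming ends and one outgoing end induces a multilinear chain map \cite{OS06,Zem15}. These maps satisfy the composition law and the blow-up formula, and on homology they commute with conjugation \cite{HM,HMZ}. They depend on a tree joining the basepoints. By \cite{Zem15}, this choice is irrelevant on $HF^-$, and it is irrelevant up to chain homotopy when the cobordism has $b_1=0$. All the chain-level identities below concern cobordisms with $b_1=0$.

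Three bordered manifolds determine a pair-of-pants cobordism, and hence a map
\[
\circ\colon CF^-(-A_2\cup A_3)\otimes CF^-(-A_1\cup A_2)\to CF^-(-A_1\cup A_3).
\]
In every case that we use, $H^1(-A_2\cup A_3)\to H^1(A_2)$ is onto. So the $\mathrm{Spin}^c$ structure on the cobordism is determined by those on the incoming ends.

Suppose that a closed manifold contains a copy of $O$. Composition with $\theta\in C(J)$ maps its Floer complex to that of the manifold in which this copy is replaced by $J$. We say that the map \emph{inserts $J$ using $\theta$}; the cobordism is the infection cobordism of \cite{CHL}. Likewise, since $-J\cup O=M_{-J}$, an element of $C(-J)$ can be used to \emph{remove} a copy of $J$. Insertion and removal commute with the map of any cobordism that is a product over the replaced piece, because the two composite cobordisms are diffeomorphic.

Let $C_{m,\pm}$ be the $(m,\pm1)$-cabling operator, with $C_{1,\pm}$ the identity. Let $T^j$ be the operator that keeps the exterior and $\lambda$, and takes $\mu+j\lambda$ as the new meridian. A \emph{pattern} $P$ is a composite of such operators, and it is \emph{odd} if all the integers $m$ are odd. It acts by gluing on a manifold with two boundary tori, also denoted $P$, and $P(O)=O$. For a bordered manifold $Z$ put $P^*Z=Z\cup-P$, so that $-Z\cup P(J)=-P^*Z\cup J$.

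Inserting $J$ into the top class of $C(P(O))=C(O)$ defines $P_*\colon C(J)\to C(P(J))$. The top class of $C(O)$ acts as the identity. Therefore, for $e\in HF^-(-Z\cup O)=HF^-(-P^*Z\cup O)$,
\begin{equation}\label{eq:adj}
P_*(\theta)\circ e=\theta\circ e .
\end{equation}
If $-Z\cup O$ is a rational homology sphere, the two sides are homotopic as chain maps in $\theta$.

Inserting $J'$ along a meridian of $J$ gives a product $C(J)\otimes C(J')\to C(J\#J')$, written $\theta\cdot\theta'$. Its cobordism is symmetric in $J$ and $J'$. Thus $(\theta\cdot\theta')\circ e$ is obtained from $\theta\circ e$ by inserting $J'$, and also from $\theta'\circ e$ by inserting $J$.

\begin{lem}\label{lem:gen}
Insertion or removal inside a knot exterior, using a generator, takes generators to generators. In particular, $P_*$ and the product preserve generators.
\end{lem}
\begin{proof}
Consider a cobordism with $H_1=0$ and vanishing intersection form, from a homology $S^1\times S^2$ to a homology sphere. By \cite[Section 9]{OS03}, it takes nontorsion classes of degree $\frac12$ to nontorsion classes of degree $0$. This applies to the $2$-handle cobordism $M_J\to Y_J$, which commutes with insertion and removal. It also applies to the insertion and removal cobordisms between the ambient homology spheres, once the two incoming ends are joined by a connected sum.
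\end{proof}

\subsection{Immersed curves}
Hanselman, Rasmussen and Watson \cite{HRW1,HRW2} represent $\widehat{CFD}(A)$ by a collection $\gamma(A)$ of immersed curves with local systems in the punctured boundary torus. They show that $\widehat{HF}(-A_1\cup A_2)$ is the Floer homology of $\gamma(A_1)$ and $\gamma(A_2)$. Its $\mathrm{Spin}^c$ summands correspond to relative positions of lifts of the curves, and conjugation of $\mathrm{Spin}^c$ structures corresponds to rotation through $\pi$.

The same group is the homology of the morphism complex between the two type $D$ structures \cite{LOT}, and the hat version of $\circ$ is composition of morphisms \cite[Theorem 1.1]{Coh}. Type $D$ structures over the torus algebra are twisted complexes in the partially wrapped Fukaya category of the punctured torus \cite{Aur,HKK}. So, for pairwise nonparallel curves in minimal position, $\circ$ counts immersed triangles that avoid the puncture, weighted by parallel transport.

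We draw lifts in the plane, with $\lambda=(1,0)$ and $\mu=(0,1)$. The horizontal axis $\ell$ is a lift of $\gamma(O)$. The punctures, or \emph{pegs}, lie at $(\Z+c)\times(\Z+\frac12)$. Here the \emph{type} $c\in\{0,\frac12\}$ records only a choice of origin on $\ell$. A path is \emph{ascending} if it can be drawn with nondecreasing height. A line is \emph{symmetric} if it is preserved by rotation through $\pi$ about the origin.

We call $J$ \emph{flat} if $\gamma(J)$ consists of $\gamma(O)$ together with curves whose lifts to the plane are closed. A knot in $S^3$ with $\varepsilon=0$ is flat, and each of its closed lifts lies in a narrow strip around one column of pegs \cite{HW}. Torsion knots have $\varepsilon=0$ \cite{Hom}. In type $0$, we call the strip around the column through the origin the \emph{central strip}.

Hanselman and Watson \cite[Theorem 1]{HW} describe cabling by the following homeomorphism $f_{m,\pm}$ of the punctured plane. Divide the columns into consecutive blocks of $m$, and stretch the plane vertically by $m$. From left to right, shift the pegs in the columns of each block vertically by
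\[
\pm\tfrac{m-1}2,\ \pm\tfrac{m-3}2,\ \dots,\ \mp\tfrac{m-1}2,
\]
keeping the lines at heights $m\Z$ fixed. Then slide the pegs horizontally to the middle of their blocks, and compress the plane horizontally by $m$. This map descends to a homeomorphism between $m$-fold covers of the two boundary tori, with lattices $m\Z\times\Z$ and $\Z\times m\Z$. One obtains $\gamma(C_{m,\pm}(A))$ by pulling $\gamma(A)$ back to the first cover, applying $f_{m,\pm}$, and projecting from the second.

This is a case of the merge formula of \cite[Sections 1 and 2]{HW}, which holds for any bordered manifold $A$: attaching a Seifert piece with one singular fiber slides the pegs along lines parallel to the fiber. Reversing the orientation of the piece reverses the slide. So $\gamma(C_{m,\pm}^*Z)$ is obtained from $\gamma(Z)$ in the same way, using $f_{m,\pm}^{-1}$.

The operator $T^j$ acts by the shear $(x,y)\mapsto(x-jy,y)$, which changes the type when $j$ is odd. For odd $m$ we arrange the blocks symmetrically about the origin, so that $f_{m,\pm}$ preserves the type. By composition, each odd pattern $P$ determines a homeomorphism $f_P$ defined on the plane of type $0$. We call the type of its target the \emph{type of $P$}. The map $f_P$ preserves $\ell$ and commutes with the rotation. It takes ascending paths to ascending paths, as one sees by drawing them with vertical segments and with horizontal segments at integer heights. Patterns preserve flatness.

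\section{Tests}\label{sec:tests}

A linear relation involves finitely many cables. We fix an even integer $\Pi$ divisible by all the cabling parameters under consideration.

\begin{defn}
A \emph{test} is a bordered manifold $Z$ with the following properties.
\begin{itemize}
\item $\gamma(Z)$ is a single curve with trivial local system.
\item Its homology class $a\mu+b\lambda$ is primitive, and $a$ is prime to $\Pi$.
\item Each of its lifts to the plane is an embedded line that meets $\ell$ once.
\end{itemize}
\end{defn}

For a test $Z$, the manifold $-Z\cup O$ is an $L$-space whose first homology has odd order $|a|$. Let $e_Z$ be the top class of $HF^-(-Z\cup O)$ in the unique self-conjugate $\mathrm{Spin}^c$ structure. It is invariant.

Up to horizontal translation there are $|a|$ lifts of $\gamma(Z)$, and the rotation fixes exactly one of them. This is the lift corresponding to $e_Z$. We denote it by $\zeta_Z$ and place the origin at its center of symmetry, which determines the \emph{type} of $Z$. For example, the solid torus $Z_\mu$ in which $\mu$ bounds a disk is a test of type $\frac12$. Its line is the vertical axis, and composition with $e_\mu=e_{Z_\mu}$ is the $2$-handle map $H(J)\to HF^-(Y_J)$.

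\begin{lem}\label{lem:supply}
Every symmetric ascending line agrees, in any prescribed band $|y|\le B$, with the line of a test. The line of this test is ascending.
\end{lem}
\begin{proof}
A symmetric ascending line is determined by its \emph{gap function}. This is the odd function whose value at $y\in\Z+\frac12$ is the midpoint of the gap between pegs through which the line passes at height $y$.

Take solid tori with lines $x=(b_i/a_i)y$, where the $a_i$ are distinct primes not dividing $\Pi b_i$. Glue them along annuli parallel to $\lambda$, forming a Seifert space over the disk. By the merge formula, each gluing slides the rows of pegs by the gap function of the new solid torus. Since the periods $a_i$ are coprime, the result is a single curve. It is a test whose gap function is the sum of the individual gap functions.

If $b_i$ is even, the $i$th gap function is the integer nearest to $b_iy/a_i$. When $|b_i/a_i|$ is slightly larger than $1/(2y_0)$, this function vanishes for $0<y<y_0$ and equals $\pm1$ at $y_0$. Working upward one row at a time, we obtain every odd integer-valued function on the band. This handles type $\frac12$. For type $0$, add one solid torus with $b_i=1$ and $a_i$ large, whose gap function on the band is $\frac12\operatorname{sign}(y)$.
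\end{proof}

\begin{lem}\label{lem:pull}
Let $P$ be an odd pattern and $Z$ a test of the same type. Then $P^*Z$ is a test of type $0$, its line is $f_P^{-1}(\zeta_Z)$, and $e_{P^*Z}=e_Z$.
\end{lem}
\begin{proof}
We treat one operator at a time; the claim is clear for $T^j$. For $C_{m,\pm}$, the preimage of $\gamma(Z)$ in the cover with lattice $\Z\times m\Z$ is connected, because $a$ is prime to $m$. So the new invariant is a single curve, in the class $a\mu+m^2b\lambda$, and its lifts meet $\ell$ once. The lift $f_{m,\pm}^{-1}(\zeta_Z)$ is symmetric. Finally, $e_{P^*Z}$ and $e_Z$ have the same definition in terms of the manifold $-P^*Z\cup O=-Z\cup O$.
\end{proof}

We now order the tests. Give the punctured torus a complete hyperbolic metric, and fix a lift $\tilde\ell$ of $\ell$ to the hyperbolic plane. Let $\mathcal I$ be the open arc at infinity above $\tilde\ell$, ordered so that it \emph{increases from right to left}. Let $h(Z)\in\mathcal I$ be the upper endpoint of the lift of $\zeta_Z$ that crosses $\tilde\ell$. The map $f_P$ descends to finite covers, so it induces an order-preserving bijection between the corresponding arcs $\mathcal I$. By Lemma~\ref{lem:pull},
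\begin{equation}\label{eq:h}
h(Z)=f_P\big(h(P^*Z)\big).
\end{equation}

If $J$ is flat, there is a graded decomposition
\[
\widehat H(J)=\F\Theta^+\oplus\F\Theta^-\oplus\bigoplus_tV_t .
\]
Here $\Theta^+$ and $\Theta^-$ are the identity and the nilpotent endomorphism of $\gamma(O)$. For knots in $S^3$ they have degrees $\frac12$ and $-\frac12$. The index $t$ runs over the intersections of $\ell$ with the closed curves, lifted to the heights prescribed by $\s_0$ and taken up to horizontal translation. The space $V_t$ is the fiber of the local system at $t$.

A \emph{strand} through $t$ is a lift of its curve to the hyperbolic plane that crosses $\tilde\ell$ at a lift of $t$. For a strand $\sigma$, let $\sigma^+\in\mathcal I$ be its upper endpoint, and let $\sigma^-\in\mathcal I$ be the image of its lower endpoint under the rotation. Having fixed a type, put
\[
h(t)=\max_\sigma\,\min(\sigma^+,\sigma^-),
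\]
where $\sigma$ runs over the strands through $t$. The maximum exists, since translating a strand far in either direction sends one of $\sigma^\pm$ to the bottom of $\mathcal I$.

\begin{lem}\label{lem:tri}
For a flat knot $J$ and a test $Z$, the kernel of $v\mapsto v\circ\hat e_Z$ on $\widehat H(J)$ is
\[
\F\Theta^-\oplus\bigoplus_{h(t)<h(Z)}V_t.
\]
In particular, among tests of one type, the kernel increases with $h(Z)$.
\end{lem}
\begin{proof}
Composition respects the decomposition of $\gamma(J)$ into components. On $\gamma(O)$ we have $\Theta^+\circ\hat e_Z=\hat e_Z$ and $\Theta^-\circ\hat e_Z=0$.

For the other components, make all the curves geodesic and perturb away triple points. Let $\tilde\zeta$ be the lift of $\zeta_Z$ that crosses $\tilde\ell$. A triangle with corners at $e_Z$ and $t$ lifts to a triangle with sides on $\tilde\ell$, $\tilde\zeta$, and a strand $\sigma$ through $t$. Each strand that crosses $\tilde\zeta$ bounds exactly one such triangle.

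A strand crosses $\tilde\zeta$ precisely when $\sigma^+$ and $\sigma^-$ are both greater than $h(Z)$ or both less than $h(Z)$. Equality cannot occur, since $\zeta_Z$ is unbounded in the plane. The two cases give opposite cyclic orders of the sides, and the first is the one counted by $\circ$. To check this convention, take $J=E$ and the line of slope $1$. Only the first case occurs there, and $\widehat{HF}(S^3_0(E))\to\widehat{HF}(S^3_1(E))$ is onto by the surgery exact triangle.

Different strands give different output points. Indeed, a nontrivial deck transformation preserving $\tilde\zeta$ changes heights in the plane, so it cannot take one strand to another. Each triangle contributes an isomorphism of fibers. Hence the map is injective on the sum of the $V_t$ with $h(t)>h(Z)$, and it vanishes on the other $V_t$.
\end{proof}

Let $\alpha$ be the symmetric ascending line of type $0$ that follows $x=-\frac12$ below $\ell$ and $x=\frac12$ above $\ell$. The next lemma shows that tests close to $\alpha$ lose essentially no information.

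\begin{lem}\label{lem:alpha}
Let $J\subset S^3$ have $\varepsilon(J)=0$. Let $Z$ be a test whose line meets a band containing the closed curves of $J$ exactly as $\alpha$ does. Let $Q$ be the self-conjugate summand of $CF^-(-Z\cup J)$, graded so that composition with $e_Z$ is a degree-preserving map $\phi\colon C(J)\to Q$.
\begin{enumerate}
\item Every $h(t)$ exceeds $h(Z)$ and is attained by a strand in the central strip.
\item The map $\phi$ is an isomorphism on homology in degrees $\frac12+2\Z$.
\item The map $H_{1/2}(C(J)/W^k)\to H_{1/2}(Q/W^k)$ is onto for every $k\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
A strand in the central strip has $\sigma^\pm>h(Z)$. A strand around a column further right has $\sigma^+<h(Z)$, and one further left has $\sigma^-<h(Z)$. This proves (1).

By Lemma~\ref{lem:tri}, the kernel of $\hat\phi$ on homology is $\F\Theta^-$. We can draw $\zeta_Z$ so that it crosses the central strip along $\ell$ and meets no other closed curves. Thus $\dim H_*(\widehat Q)\le\dim\widehat H(J)-1$, and $\hat\phi$ is onto. The cone of $\phi$ is therefore homotopy equivalent to a free module of rank one, and there is an exact triangle
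\[
\F[W]\longrightarrow C(J)\xrightarrow{\ \phi\ }Q.
\]
The image of $1$ has degree $-\frac12$ and reduces to $\Theta^-\neq0$. It is nontorsion, because $H(J)$ has rank two and $H_*(Q)$ has rank one. Now (2) and (3) follow from the long exact sequences.
\end{proof}

\begin{cor}\label{cor:V}
Let $J\subset S^3$ have $\varepsilon(J)=0$. Then $H(J)$ has a generator if and only if $V_0(J)=0$. It has an invariant generator if and only if $\Vl(J)=0$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:alpha} to a solid torus of large integer slope prime to $\Pi$. By the involutive large surgery formula \cite{HM}, the pair $(Q,\iota)$ is $(A_0^-(J),\iota_K)$. The degree shift is independent of $J$, so the unknot shows that degree $\frac12$ corresponds to degree $0$ in $A_0^-$. The two vanishing conditions say that $H_0(A_0^-(J))$ contains a nontorsion class, respectively an invariant nontorsion class.
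\end{proof}

\section{Iterated $(\text{odd},\pm1)$-cables of torsion knots}\label{sec:odd}

Throughout this section, $K$ is torsion in $\CC$ and $\Vl(K)\ne0$. We begin by choosing an integer $k$ that depends on $K$. For each knot $J$ we then define a set $\Ob(J)\subset H(J)$ of \emph{obstruction classes}, possibly empty. There are two cases.

\smallskip
\emph{Case A: $V_0(K)>0$.} In this case we only consider knots in $S^3$ and patterns that do not involve $T^j$. A \emph{$k$-generator} is a class $\theta\in H_{1/2}(C(J)/W^k)$ with $\theta\circ e_\mu=1$. The class $\Theta^+$ is a $1$-generator for $K$. For large $k$, a $k$-generator is represented by a cycle for degree reasons, and Corollary~\ref{cor:V} rules this out for $K$. Let $k$ be the largest integer for which $K$ has a $k$-generator. Define
\[
\Ob(J)=\{\delta\theta\mid\theta\text{ is a $k$-generator for }J\},
\]
where $\delta\theta=[W^{-k}\partial\theta]$ is the connecting homomorphism.

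\smallskip
\emph{Case B: $V_0(K)=0$.} By Corollary~\ref{cor:V}, the group $H(K)$ has generators, but none is invariant. Let $k\ge0$ be the largest integer such that $\omega\theta\in W^kH(K)$ for some generator $\theta$. Define
\[
\Ob(J)=\{v\in H_{2k+1/2}(J)\mid W^kv=\omega\theta\text{ for some generator }\theta\}.
\]

In both cases the obstruction classes are torsion and have positive degree. The set $\Ob(K)$ is nonempty. By maximality of $k$, none of its elements is divisible by $W$. Also,
\begin{equation}\label{eq:push}
P_*\Ob(J)\subset\Ob(P(J)).
\end{equation}
In Case A this follows from \eqref{eq:adj}, since $P^*Z_\mu=Z_\mu$. In Case B it follows from Lemma~\ref{lem:gen}.

\begin{defn}
A test $Z$ \emph{kills} $J$ if $\hat v\circ\hat e_Z=0$ for some $v\in\Ob(J)$.
\end{defn}

\begin{lem}\label{lem:monoid}
The knots killed by a test $Z$ include the unknot and are closed under connected sum and concordance. In Case B, they are also closed under the concordances obtained by lifting concordances in $S^3\times[0,1]$ to cyclic branched covers of $2$-power degree.
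\end{lem}
\begin{proof}
We have $0\in\Ob(O)$. Let $v\in\Ob(J)$ and $v'\in\Ob(J')$ come from $\theta$ and $\theta'$. In Case A, the product $\theta\cdot\theta'$ is a $k$-generator, and its obstruction class reduces to $\hat v\cdot\hat\theta'+\hat\theta\cdot\hat v'$. In Case B, it is a generator, and
\[
\omega(\theta\cdot\theta')=W^k(v\cdot\theta'+\iota\theta\cdot v').
\]
After composing with $\hat e_Z$, the two terms are obtained from $\hat v\circ\hat e_Z$ and $\hat v'\circ\hat e_Z$ by insertions. This proves closure under connected sum.

A concordance of either kind gives a $\Z/2\Z$-homology cobordism between the zero surgeries, which is a product over the surgery solid torus. Give it a spin structure. The induced map preserves degree and commutes with $\iota$, with $\delta$, and with composition with $e_Z$. Taking $Z=Z_\mu$ shows that it preserves generators and $k$-generators.
\end{proof}

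Each of $K$ and $-K$ is concordant to a positive multiple of the other, so they are killed by the same tests. If $v\in\Ob(K)$, then $\hat v$ has no $\Theta^-$ component, by degree. It has no $\Theta^+$ component either, since the torsion class $v\circ e_\mu\in HF^-(S^3)$ vanishes. As $\hat v\neq0$, we may define, in type $0$,
\[
\kappa=\min_{v\in\Ob(K)}\ \max\{h(t)\mid \hat v\text{ has a nonzero component in }V_t\}\in\mathcal I .
\]
By Lemma~\ref{lem:tri}, a test $Z$ of type $0$ kills $\pm K$ if and only if $h(Z)>\kappa$. The main step of the proof is to follow this threshold under cabling.

\begin{prop}\label{prop:cut}
Let $P$ be an odd pattern, $Z$ a test of the same type, and $J=\pm K$. Then $Z$ kills $P(J)$ if and only if $h(Z)>f_P(\kappa)$.
\end{prop}
\begin{proof}
By \eqref{eq:h}, the inequality says that $P^*Z$ kills $J$. If it holds, then $Z$ kills $P(J)$ by \eqref{eq:adj} and \eqref{eq:push}.

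For the converse, note that $f_P(\alpha)$ is symmetric and ascending. By Lemma~\ref{lem:supply}, there is a test $Z_1$ whose line agrees with it in a large band. The map $f_P$ takes bands of integer height to bands, so Lemma~\ref{lem:alpha} applies to $P^*Z_1$ and to both of $\pm K$. Write $e_1=e_{Z_1}$. We claim that for every $v\in\Ob(P(J))$ there is $v'\in\Ob(J)$ such that
\begin{equation}\label{eq:descend}
(v+P_*v')\circ e_1=0 .
\end{equation}
Let $v$ come from $\xi$. By \eqref{eq:adj}, the map $\phi$ of Lemma~\ref{lem:alpha} is $\theta\mapsto P_*\theta\circ e_1$.

In Case B, Lemma~\ref{lem:alpha}(2) provides unique classes $\theta$ and $v'$ with $\phi(\theta)=\xi\circ e_1$ and $\phi(v')=v\circ e_1$. Since $e_1$ is invariant, $\omega\theta=W^kv'$. If $\theta_0$ is any generator of $H(J)$, then $\xi+P_*\theta_0$ is torsion. Hence $\theta+\theta_0$ is torsion, and $\theta$ is a generator.

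In Case A, Lemma~\ref{lem:alpha}(3) provides $\theta\in H_{1/2}(C(J)/W^k)$ with $(\xi+P_*\theta)\circ e_1=0$. By Lemma~\ref{lem:tri}, the reduction of $\xi+P_*\theta$ has no $\Theta^+$ component. The closed curves of a knot in $S^3$ miss $\gamma(Z_\mu)$, so $\theta\circ e_\mu=\xi\circ e_\mu=1$. Thus $\theta$ is a $k$-generator, and $v'=\delta\theta$ satisfies \eqref{eq:descend}. The claim follows.

Now suppose that $\hat v\circ\hat e_Z=0$. If $h(Z)\le h(Z_1)$, then $\hat v\circ\hat e_1=0$ by Lemma~\ref{lem:tri}. By \eqref{eq:descend}, the test $P^*Z_1$ would then kill $J$, contrary to Lemma~\ref{lem:alpha}(1). So $h(Z)>h(Z_1)$. By Lemma~\ref{lem:tri} again, \eqref{eq:descend} holds modulo $W$ with $e_Z$ in place of $e_1$. Hence $\hat v'\circ\hat e_{P^*Z}=0$, and $P^*Z$ kills $J$.
\end{proof}

It remains to separate the points $f_P(\kappa)$ by tests. By Lemma~\ref{lem:alpha}(1), the point $\kappa$ is the endpoint of a bounded ray that leaves $\ell$ upward and stays in the central strip. When pulled taut, this ray ascends to some peg, passes over it, and comes down on its other side. Let $\beta$ be the ascending arc that starts at the origin, follows the ray, and ends at this peg. We regard two such arcs as equal if they pass through the same gaps and end at the same peg.

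\begin{lem}\label{lem:sep}
Let $P$ and $P'$ be odd patterns of the same type with $f_P(\beta)\ne f_{P'}(\beta)$. Then there is a test $Z$ of that type with $h(Z)$ strictly between $f_P(\kappa)$ and $f_{P'}(\kappa)$.
\end{lem}
\begin{proof}
The map $f_P$ takes the central column to an ascending line, and it takes the central strip to a narrow neighborhood of that line. So the image of the ray, pulled taut, follows $f_P(\beta)$, passes over its end peg, and comes down on the other side. Therefore, if $\zeta_Z$ is ascending, then $h(Z)>f_P(\kappa)$ exactly when $\zeta_Z$ lies to the left of $f_P(\beta)$ in the first row of pegs where they differ.

Consider the first row in which $f_P(\beta)$ and $f_{P'}(\beta)$ differ, and draw an ascending line that follows both up to this row. If both arcs end there, continue between their end pegs. Otherwise, follow one of the arcs through its gap, and then move far in the direction of the other arc before crossing the next row. This line lies to the left of one arc and to the right of the other. Extend it symmetrically and apply Lemma~\ref{lem:supply}.
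\end{proof}

\begin{lem}\label{lem:words}
Distinct finite sequences of operators $C_{p,\pm}$ with $p\ge3$ odd, including the empty sequence, give distinct arcs $f_P(\beta)$. All these arcs lie in the central strip.
\end{lem}
\begin{proof}
Record an ascending arc in the central strip by a word $u_1\cdots u_s$ in the letters $\lf$ and $\rt$, according to whether it passes to the left or to the right of each peg below its end. Let $p=2n+1$. Under $f_{p,+}$, the $n$ pegs just below each peg of the central column come from columns on its right, and the $n$ pegs just above it come from columns on its left. So $f_{p,+}$ acts by
\[
u_1u_2\cdots u_s\longmapsto \lf^n\;u_1\,\rt^n\lf^n\;u_2\,\rt^n\lf^n\cdots u_s\,\rt^n\lf^n .
\]
The formula for $f_{p,-}$ is obtained by exchanging $\lf^n$ and $\rt^n$.

The last run of equal letters in the image has length exactly $n$, and its letter determines the sign. Thus these substitutions are injective and have pairwise disjoint images. They also strictly increase length. If two sequences have the same effect on one word, we can cancel their last operators until one sequence is empty, and then the other must be empty too.
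\end{proof}

\begin{exmp}
For $K=E$, the closed curve encloses only two pegs, so the word of $\beta$ is empty. The word for $E_{2n+1,1}$ is $\lf^n$. The knots $E_{3,1;3,1}$ and $E_{9,1}$ have the same Alexander polynomial, but their words are $\lf\lf\rt\lf$ and $\lf\lf\lf\lf$.
\end{exmp}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Suppose that $\sum_{i=1}^Nc_iJ_i=0$ in $\CC$, where the $J_i$ come from distinct sequences of parameters and every $c_i$ is nonzero. The inverse of an iterated cable of $K$ is the iterated cable of $-K$ with all signs changed. Since $q_1=1$, the $2N$ knots $\pm J_i$ have the form $P(\pm K)$ for $2N$ distinct sequences $P$.

By Lemmas~\ref{lem:words} and~\ref{lem:sep}, the points $f_P(\kappa)$ are distinct, and some test $Z$ separates the largest from all the others. By Proposition~\ref{prop:cut}, this test kills all of the $2N$ knots except one, say $J$. After changing the sign of the relation if necessary, we may assume that $J$ occurs in it with positive coefficient. Then $J$ is concordant to a connected sum of copies of the other $2N-1$ knots. This contradicts Lemma~\ref{lem:monoid}.
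\end{proof}

\section{Generalization to even cables}\label{sec:even}

From now on we are in Case B. A \emph{companion} will mean a knot $K'=P(\pm K)$, where $P$ is a possibly empty composite of odd cabling operators. Both $\Ob(K')$ and $\Ob(-K')$ are nonempty, and in particular $V_0(\pm K')=0$.

Even cables carry no obstruction in $S^3$. We need a twisted version of this fact.

\begin{lem}\label{lem:trivial}
If $K'$ is a companion and $m$ and $j$ are even, then $H(C_{m,\pm}T^j(K'))$ has an invariant generator.
\end{lem}
\begin{proof}
The manifold $C_{m,+}^*O$ is the Seifert space over the disk with two singular fibers of order $m$ and opposite types. For an integer $n$, let $N_n$ be this manifold, bordered so that its rational longitude is $\lambda$ and its fiber is $\mu+n\lambda$. The zero surgery in the statement is $-N_n\cup K'$ with $n=j\pm m$, which is even.

For $n=m$ it is the zero surgery on $K'_{m,1}$. Hendricks and Mallick \cite[Theorem 1.1]{HMal} show that $\Vl(K'_{m,1})=V_0(K')$ for even $m$. So this case follows from Corollary~\ref{cor:V}.

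By the cabling formula, one component of $\gamma(N_n)$ is the connected $m$-fold cover of $\gamma(O)$, for every $n$. The other components are disjoint from $\gamma(O)$, and each of the $m$ components lies in its own $\mathrm{Spin}^c$ structure. The restriction of $\s_0$ to $N_n$ does not depend on $K'$. Taking $K'=O$ shows that it is the structure carrying the horizontal component.

Choose a spin structure on $N_m$ that induces this restriction. An even number of Dehn twists acts trivially on the spin structures of a torus. So two copies glue to a spin structure $\mathfrak t$ on $-N_n\cup N_m$. The group $\widehat{HF}(-N_n\cup N_m,\mathfrak t)$ is nonzero, as $\mathfrak t$ is torsion. It is therefore the Floer homology of two isotopic horizontal circles in the cylinder $\mathbb R^2/\langle m\lambda\rangle$. It has rank two and contains an isomorphism between the horizontal components.

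It follows that $HF^-(-N_n\cup N_m,\mathfrak t)$ is free on two classes of opposite parity. Both are invariant, and one reduces to an isomorphism. Composition with that class is an $\iota$-equivariant isomorphism
\[
HF^-(-N_m\cup K',\s_0)\to HF^-(-N_n\cup K',\s_0).
\]
Its degree is independent of $K'$, and it is zero for $K'=O$. So it takes an invariant generator to an invariant generator.
\end{proof}

Let $K'=P(\pm K)$ be a companion and let $J=K'_{p,1}$, where $p=dm$ and $d\ge2$ is a power of two. Let $\widetilde J$ be the preimage of $J$ in its $d$-fold cyclic branched cover.

The cable space has one singular fiber, of order $p$. The singular fiber has linking number $1$ with $J$. A regular fiber and the meridian of $K'$ both have linking number $p$. Hence the exterior of $\widetilde J$ consists of $d$ copies of $K'$ and a Seifert piece with planar base and one singular fiber of order $m$. The fiber has slope $\mu+p\lambda$ on each copy of $K'$, and slope $m\mu+\lambda$ on the outer boundary.

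If every copy of $K'$ is replaced by $O$, then $\widetilde J$ becomes the unknot in $S^3$. So $\widetilde J$ lies in an integer homology sphere. If all but one of the copies are replaced by $O$, the Seifert piece becomes a cable space. Comparing fiber slopes shows that the resulting knot is
\[
L=R(\pm K),\qquad\text{where } R=C_{m,+}T^{p-m}P.
\]

\begin{lem}\label{lem:coverev}
If $m$ is even, then every test kills $\widetilde J$ and $-\widetilde J$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:trivial}, the group $H(L)$ has an invariant generator $\eta$. A fibered neighborhood of the singular fiber is a copy of the fibered solid torus $R(O)=O$. Replacing it by $L$ keeps the singular fiber and adds one copy of $K'$. Start from $\eta$ and perform this insertion $d-1$ times, each time using $\eta$. The result is an invariant generator of $H(\widetilde J)$, so $0\in\Ob(\widetilde J)$. The same argument applies to the mirror image.
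\end{proof}

When $m$ is odd, the obstruction of $\widetilde J$ is governed by that of $L$. The other copies of $K'$ are controlled by the following vanishing result.

\begin{lem}\label{lem:vanish}
Let $w\in H(-K')$ be torsion, and let $Y$ be a rational homology sphere. Then removal of $K'$ using $w$ is the zero map $HF^-(Y\#S^3_{1/p}(K'))\to HF^-(Y)$.
\end{lem}
\begin{proof}
The $2$-handle cobordisms $S^3_{1/p}(K')\to S^3_{1/(p-1)}(K')\to\dots\to S^3_1(K')\to S^3$ are products over the exterior of $K'$, so they commute with removal. For the unknot, their composite is a blown-up product, which induces the identity in a suitable $\mathrm{Spin}^c$ structure. Take the connected sum with $Y\times[0,1]$ along a path. We see that the map in the statement factors through removal of $K'$ from $Y\#S^3$. That map is multiplication by an element of $HF^-(S^3)$ which is the image of $w$. This element is torsion, and hence zero.
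\end{proof}

\begin{prop}\label{prop:cover}
Let $m$ be odd. Then $R$ has type $\frac12$ and $f_R(\kappa)>h(Z_\mu)$. Let $Z$ be a test of type $\frac12$ with $h(Z)\ge h(Z_\mu)$. Then $Z$ kills $-\widetilde J$, and it kills $\widetilde J$ if and only if $h(Z)>f_R(\kappa)$.
\end{prop}
\begin{proof}
The type is $\frac12$ because $p-m$ is odd. The vertical axis pulls back under $C_{m,+}T^{p-m}$ to the line $x=(p-m)y$. The upper half of this line lies to the right of every ray in the central strip, and $f_P(\kappa)$ is the endpoint of such a ray. Hence $f_R(\kappa)>h(Z_\mu)$. For the mirror pattern $\bar R$, which produces $-L$, the line is $x=-(p-m)y$, and we get $f_{\bar R}(\kappa)<h(Z_\mu)$.

Suppose that $h(Z)>f_R(\kappa)$. Choose a generator $\theta$ for $\pm K$ with $\omega\theta=W^kv$, such that $R_*v\circ e_Z$ vanishes modulo $W$. Starting from the unknot, insert all $d$ copies of $K'$ using $P_*\theta$. By telescoping, the resulting generator has an obstruction class that is a sum of $d$ terms. Each term is obtained from $R_*v\in H(L)$ by inserting the other copies, using $P_*\theta$ or its conjugate. Insertions commute with composition with $e_Z$, so $Z$ kills $\widetilde J$. Since $h(Z)>f_{\bar R}(\kappa)$ in all cases, the same argument shows that $Z$ always kills $-\widetilde J$.

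Conversely, let $\xi\in H(\widetilde J)$ be a generator with $\omega\xi=W^kv$ and $\hat v\circ\hat e_Z=0$. Choose a generator $\eta\in H(-K')$ with $\omega\eta=W^kw$. Let $\rho$ and $\bar\rho$ be the maps $H(\widetilde J)\to H(L)$ that remove $d-1$ copies of $K'$, using $\eta$ and $\iota\eta$ respectively. By telescoping, $\rho+\bar\rho=W^kD$, where $D$ is a sum of removal maps, each of which uses $w$ on one copy. Therefore
\[
\omega(\rho\xi)=\bar\rho(\omega\xi)+(\rho+\bar\rho)\xi=W^k(\bar\rho v+D\xi),
\]
and $\bar\rho v+D\xi\in\Ob(L)$.

We claim that $D\xi\circ e_\mu=0$. Blow up the $2$-handle cobordism $M_L\to Y_L$ at $m$ points. It becomes the composite of the $2$-handle cobordisms between the Dehn fillings with slopes
\[
\lambda,\quad \mu+\lambda,\quad 2\mu+\lambda,\quad\dots,\quad m\mu+\lambda,\quad\mu .
\]
By the blow-up formula, composition with $e_\mu$ factors through the filling along the fiber $m\mu+\lambda$. All these cobordisms are products over the knot exterior, so they commute with $D$. Filling $\widetilde J$ along the fiber gives the connected sum of a lens space and $d$ copies of $S^3_{1/p}(K')$. On this manifold $D$ vanishes by Lemma~\ref{lem:vanish}, which proves the claim.

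Since $L$ is flat and $h(Z)\ge h(Z_\mu)$, Lemma~\ref{lem:tri} shows that $D\xi\circ e_Z$ vanishes modulo $W$. So does $\bar\rho v\circ e_Z$. Thus $Z$ kills $L$, and Proposition~\ref{prop:cut} gives $h(Z)>f_R(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Suppose that $\sum c_iJ_i=0$, where the $J_i$ come from distinct sequences of parameters and every $c_i$ is nonzero. If the last parameter of $J_i$ is even, then every test kills $\pm J_i$, by Lemma~\ref{lem:trivial}. So the proof of Theorem~\ref{thm:odd}, applied to the remaining terms, shows that there are no remaining terms.

Replacing some $J_i$ by their inverses, we may write $J_i=(P_i(\pm K))_{p_i,1}$ with $p_i$ even. The normalization $q_1=1$ ensures that the pairs $(P_i,p_i)$ are distinct. Let $d$ be the largest power of two dividing every $p_i$, and write $p_i=dm_i$. Let $\widetilde J_i$ and $R_i$ be as above. At least one $m_i$ is odd.

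We claim that the arcs $f_{R_i}(\beta)$ with $m_i$ odd are distinct. The arc $f_{P_i}(\beta)$ ends at a peg $(0,s/2)$ with $s$ odd. The shear takes this peg to $(-(d-1)m_is/2,\,s/2)$, which lies in the middle column of its block. So $f_{R_i}(\beta)$ ends at
\[
\tfrac s2\,(1-d,\ m_i).
\]
The direction of this vector determines $m_i$. Undoing the last two homeomorphisms then recovers $f_{P_i}(\beta)$, which determines $P_i$ by Lemma~\ref{lem:words}. This proves the claim.

Renumber so that $f_{R_1}(\kappa)$ is the largest of the points $f_{R_i}(\kappa)$ with $m_i$ odd, and assume that $c_1>0$. By Lemma~\ref{lem:sep}, some test $Z$ of type $\frac12$ separates it from the others. If $h(Z)<h(Z_\mu)$, or if there are no others, take $Z=Z_\mu$ instead. By Lemma~\ref{lem:coverev} and Proposition~\ref{prop:cover}, this test kills $-\widetilde J_1$ and every $\pm\widetilde J_i$ with $i\ne1$, but it does not kill $\widetilde J_1$.

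The relation gives a concordance from $J_1$ to a connected sum of copies of $-J_1$ and of the other $\pm J_i$. Its lift to the $d$-fold branched cover contradicts Lemma~\ref{lem:monoid}.
\end{proof}

\section{Knots of Arf invariant one}\label{sec:arf}

In this section we prove Proposition~\ref{prop:hyp}. Let $S=\F[U,V]$, and let $M$ be a finitely generated free bigraded complex over $S$ with finite-dimensional homology. Write $\Phi$ and $\Psi$ for the derivatives of its differential with respect to $U$ and $V$.

We use a residue trace of the kind studied in \cite{Mur}. For large $N$, choose homogeneous maps $g$ and $g'$ with $[\partial,g]=U^N$ and $[\partial,g']=V^N$. For a chain map $F\colon M\to M$, let $\Res(F)\in\F$ be the coefficient of $(UV)^{N-1}$ in $\tr(Fgg')$.

For any chain map $G$ we have $0=\tr[\partial,gGg']=U^N\tr(Gg')+V^N\tr(gG)$. So $V^N$ divides $\tr(Gg')$ and $U^N$ divides $\tr(gG)$. Hence $\Res$ does not depend on $g$ or $g'$. Replacing them by $Ug$ and $Vg'$ shows that it does not depend on $N$. It vanishes on nullhomotopic maps, because $[\partial,gg']=U^Ng'+V^Ng$.

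\begin{lem}\label{lem:res}
If $M$ has a skew-linear, skew-graded homotopy equivalence $\iota$ with $\iota^2$ homotopic to $1+\Phi\Psi$, then $\dim H_*(M)$ is even.
\end{lem}
\begin{proof}
Let $M_0$ be the square complex with $\partial a=Ub+Vc$, $\partial b=Vz$ and $\partial c=Uz$. Its homology is spanned by $z$. Any class of lowest total degree $\mathrm{gr}_U+\mathrm{gr}_V$ in $H_*(M)$ is the image of $z$ under a chain map from a shift of $M_0$, because the obstructions to defining the map have lower total degree. By induction, $M$ is homotopy equivalent to an iterated mapping cone of $\dim H_*(M)$ shifts of $M_0$.

On such a cone, $\Phi$ and $\Psi$ are block triangular, and for large $N$ so are suitable $g$ and $g'$. On $M_0$, take $N=1$. Then $gg'$ sends $z$ to $a$, the map $\Phi\Psi$ sends $a$ to $z$, and both vanish on the other basis elements. So $\Res(1+\Phi\Psi)=1$ on $M_0$, and in general
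\[
\Res(1+\Phi\Psi)=\dim H_*(M)\pmod 2.
\]

We may assume that $M$ is reduced, so that $\iota$ is invertible, and take $g'=\iota g\iota^{-1}$. Let a bar denote the exchange of $U$ and $V$, and let $(A_{ij})$ be the matrix of the skew-linear map $\iota g$. Then
\[
\overline{\tr(\iota^2gg')}=\tr\big((\iota g)^2\big)=\sum_{i,j}\overline{A_{ij}}\,A_{ji}.
\]
The terms $(i,j)$ and $(j,i)$ have the same coefficient of $(UV)^{N-1}$. The diagonal entries vanish, since $\iota g$ has odd degree. Hence $\Res(\iota^2)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
If the local class of $K$ is trivial, then $\Vl(K)=0$. Conversely, suppose that $\Vl(K)=0$. Then there is an $\iota_K$-local map from $S$ to $CFK(K)$, and hence to each of its tensor powers \cite{Zem19}. Since $K$ is torsion, there is also one to $CFK(-K)$. So the local class of $K$ is trivial. The invariant $\mathfrak A$ factors through this class \cite{KP}, so $\mathfrak A(K)=0$.

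Local triviality also gives an $\iota_K$-equivariant splitting $CFK(K)\simeq S\oplus M$, where $M$ has finite-dimensional homology; compare \cite{HH}. By Lemma~\ref{lem:res} and its proof, $M$ is an iterated cone of an even number of square complexes. Each contributes $\pm t^s(t-2+t^{-1})$ to the Alexander polynomial, for some $s$. Therefore $\Delta_K(-1)\equiv1\pmod 8$, and $\Arf(K)=0$ by \cite{Lev}.
\end{proof}

\end{document}
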